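\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\lmb}{\lambda}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tB}{\tilde{\mathbf{B}}}
\newcommand{\tv}{\tilde{\mathbf{v}}}

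\begin{document}

\title[Nonexistence for Hall- and electron-MHD]{A short proof of nonexistence for the Hall and electron magnetohydrodynamic equations without resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong and Oh \cite{JO2} showed that for every $s>7/2$ there are arbitrarily small data in $H^{s}(\bbR^{3})$ for which the irresistive Hall- and electron-magnetohydrodynamic (MHD) equations have no $H^{s}$ solution on any time interval. We give a short proof, which treats both systems at once and constructs neither wave packets nor background solutions. Its ingredients are the $L^{2}$ estimate for the difference of two solutions, a pair of constant coefficient equations which this difference approximately obeys on a plane through a zero of the magnetic field, and Baire's theorem. The proof also shows that nonexistence is generic, and that the data may be compactly supported for both systems.
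\end{abstract}

\maketitle

\section{Introduction}

\subsection{The systems}
We study the Cauchy problem on $\bbR^{3}$ for the incompressible \emph{Hall-MHD} equations without resistivity, which go back to Lighthill \cite{Light}:
\begin{equation}\tag{Hall-MHD}\label{eq:hall}
\left\{
\begin{aligned}
&\rd_{t}\bfu+\bfu\cdot\nb\bfu+\nb\bfp-\nu\Delta\bfu=(\nb\times\bfB)\times\bfB,\\
&\rd_{t}\bfB-\nb\times(\bfu\times\bfB)+\nb\times((\nb\times\bfB)\times\bfB)=0,\\
&\nb\cdot\bfu=\nb\cdot\bfB=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $\bfu$, the pressure $\bfp$ and the magnetic field $\bfB$. The viscosity $\nu\ge0$ is arbitrary and fixed. Dropping the first equation and setting $\bfu=0$ gives the \emph{electron-MHD} equations
\begin{equation}\tag{E-MHD}\label{eq:emhd}
\rd_{t}\bfB+\nb\times((\nb\times\bfB)\times\bfB)=0,\qquad \nb\cdot\bfB=0.
\end{equation}
Our purpose is to give a simple proof of the following theorem of Jeong and Oh.

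\begin{theorem}[Nonexistence; {\cite[Theorems 1.1 and C*]{JO2}}]\label{thm:main}
Let $s>\frac72$ and $\epsilon>0$.
\begin{enumerate}
\item Some compactly supported, divergence-free $\bfB_{0}$ with $\nrm{\bfB_{0}}_{H^{s}}<\epsilon$ is not the initial value of a solution to \eqref{eq:emhd} in $L^{\infty}_{t}([0,\delta];H^{s})$ for any $\delta>0$.
\item For some compactly supported, divergence-free $\bfB_{0}$ with $\nrm{\bfB_{0}}_{H^{s}}<\epsilon$, the pair $(0,\bfB_{0})$ is not the initial value of a solution to \eqref{eq:hall} in $L^{\infty}_{t}([0,\delta];H^{s-1}\times H^{s})$ for any $\delta>0$.
\end{enumerate}
\end{theorem}

The compact support in (2) is a small improvement: in \cite{JO2} it is obtained only for \eqref{eq:emhd}.

We recall earlier work in {\bf Section~\ref{subsec:earlier}}, state the precise results in {\bf Section~\ref{subsec:results}}, and explain the method in {\bf Section~\ref{subsec:ideas}}. Conventions are fixed in {\bf Section~\ref{subsec:notation}}.

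\subsection{Earlier illposedness results}\label{subsec:earlier}
Chae and Weng \cite{CWe} proved that \eqref{eq:hall} is not globally wellposed in $H^{s}$ for $s>7/2$. The failure of local wellposedness was discovered by Jeong and Oh \cite{JO1}, for fields independent of one periodic coordinate. They identified its cause as \emph{degenerate dispersion}: a wave approaching a surface on which $\bfB$ vanishes gains frequency rapidly, while its energy stays bounded. By contrast, \eqref{eq:emhd} is locally wellposed for nonvanishing, nontrapping perturbations of a uniform field \cite{JO3}. In the range $1<s<7/2$, Zhu \cite{Zhu} has recently proved norm inflation for axisymmetric solutions of the inviscid Hall-MHD system.

The only previous proof of nonexistence on $\bbR^{3}$ that we know of is the one in \cite{JO2}. It starts from a local theory for axisymmetric solutions, which serve as backgrounds. The WKB wave packets of \cite{JO1} are then cut off in the axial direction, corrected by the Bogovski\v{\i} operator, and compared with a hypothetical solution by a generalized energy estimate. Finally, infinitely many such configurations are superposed, and their interactions are controlled by localized energy estimates.

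\subsection{Main results}\label{subsec:results}
Fix $s>7/2$ and one of the two systems, with the understanding that $\bfu\equiv0$ for \eqref{eq:emhd}. For $K\in\bbN$, a \emph{$K$-solution} with datum $\bfB_{0}$ is a solution on $[0,1/K]$ such that
\begin{equation*}
(\bfu,\bfB)(0)=(0,\bfB_{0}),\qquad \sup_{0\le t\le 1/K}\big(\nrm{\bfu(t)}_{H^{s-1}}+\nrm{\bfB(t)}_{H^{s}}\big)\le K.
\end{equation*}
Let $E_{K}\subset H^{s}$ be the set of data of $K$-solutions. Then $\bigcup_{K}E_{K}$ is exactly the set of data having a local solution in the class of Theorem~\ref{thm:main}.

\begin{mainthm}[Unboundedness of the solution map]\label{thm:unbounded}
Let $\bfB_{0}\in H^{s}$ be divergence-free, and suppose that at some point $\bfx_{0}$,
\begin{equation}\label{eq:rank-one}
\bfB_{0}(\bfx_{0})=0,\qquad \operatorname{rank}\nb\bfB_{0}(\bfx_{0})=1.
\end{equation}
Then there are divergence-free fields $b_{0}^{(n)}\in C^{\infty}_{c}$, $n\in\bbN$, with supports shrinking to $\bfx_{0}$, such that
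\begin{enumerate}
\item $b_{0}^{(n)}\to0$ in $H^{m}$ for every $0\le m<\frac{51}{50}s$, and in particular in $H^{s}$;
\item for each $K$, only finitely many of the fields $\bfB_{0}+b_{0}^{(n)}$ belong to $E_{K}$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Generic nonexistence]\label{thm:generic}
Let $U\subset\bbR^{3}$ be open and nonempty, and let $X_{U}$ be the closure in $H^{s}(\bbR^{3})$ of the divergence-free fields in $C^{\infty}_{c}(U)$. Then $X_{U}\setminus\bigcup_{K}E_{K}$ is a dense $G_{\delta}$ subset of $X_{U}$.
\end{mainthm}

Theorem~\ref{thm:main} follows by taking $U$ to be a ball and choosing a point of this set near $0$. The data obtained in this way are not explicit. For \eqref{eq:emhd}, a separate argument gives explicit examples, which are even smooth. This complement plays no part in the proof of Theorem~\ref{thm:main}.

\begin{mainthm}[Smooth data for (E-MHD)]\label{thm:smooth}
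Let $g\in C^{\infty}_{c}((0,\infty))$ be equal to a nonzero constant on some open interval. Let $\bfB_{0}\in C^{\infty}_{c}$ be divergence-free and axisymmetric, with $\bfB_{0}=0$ and $\rd_{z}\bfB_{0}=g(r)e_{r}$ on $\{z=0\}$. Then \eqref{eq:emhd} has no solution in $L^{\infty}_{t}([0,\delta];H^{s})$ with datum $\bfB_{0}$, for any $\delta>0$ and $s>7/2$.
\end{mainthm}

An example is $\bfB_{0}=-\nb\times\big(\frac12z^{2}\chi(z)g(r)e_{\theta}\big)$, where $\chi\in C^{\infty}_{c}(\bbR)$ equals $1$ near $0$.

\begin{remark}[Comparison with the other results of \cite{JO2}]
The backgrounds of \cite{JO2} are initially equal to $f(r)\rd_{\theta}$ near a circle on which $f$ has a simple zero, so they satisfy \eqref{eq:rank-one}. Theorem~\ref{thm:unbounded} thus also gives the unboundedness result \cite[Theorem B*]{JO2} for \eqref{eq:hall}, with $\alpha_{0}=1/50$ in the notation there. For \eqref{eq:emhd}, that result allows any loss of derivatives. Here Theorem~\ref{thm:smooth} shows that the solution map is not even defined on any $H^{m}$-neighborhood of an axisymmetric $C^{\infty}_{c}$ datum, since one may add to the datum a small multiple of the above example, translated far along the axis. We do not recover the growth rates for the linearized equations in \cite[Theorem A*]{JO2}, which our proof does not need.
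\end{remark}

\subsection{Ideas of the proof}\label{subsec:ideas}

\subsubsection{A closed system on the plane of degeneracy}
The linearization of \eqref{eq:emhd} around the stationary field $ye_{x}$ is
\begin{equation*}
\rd_{t}b+\rd_{z}b-(\rd_{z}b^{x}-\rd_{x}b^{z})e_{x}+y\,\rd_{x}\nb\times b=0.
\end{equation*}
Instead of following a wave as it approaches $\{y=0\}$, we restrict the equation to this plane. The second order term disappears, and two of the components satisfy
\begin{equation}\label{eq:model}
\rd_{t}b^{z}+\rd_{z}b^{z}=0,\qquad \rd_{t}b^{x}+\rd_{x}b^{z}=0.
\end{equation}
Suppose that initially $b^{z}=-\eta x$ in a tube of width $1$ and length $L$ along the negative $z$-axis. This can be arranged with every Sobolev norm of size $\eta L^{1/2}$. As the tube drifts past the origin, $b^{x}$ grows there to size $\eta L$. The gain of $L^{1/2}$ is all the instability that we need.

\subsubsection{Rescaling}
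Suppose that two $K$-solutions are initially $O(\lmb^{-s})$ apart in $L^{2}$. They remain so, and hence their difference, viewed at the space-time scale $\lmb^{-1}$ and suitably normalized, is bounded in $H^{s}\subset C^{2}$. On this scale, a field satisfying \eqref{eq:rank-one} looks like a multiple of $ye_{x}$, and the velocity is negligible. The difference therefore obeys \eqref{eq:model} up to a small error, and its growth contradicts the $C^{2}$ bound. In particular, the pressure and the viscosity need no special treatment.

The choice of a linearly vanishing field and the cancellation behind the $L^{2}$ bound are taken from \cite{JO1}. Perturbing a solution whose existence is only hypothetical is a device that Jeong and Oh used for degenerate dispersive equations in \cite{JO4}.

\subsubsection{From unboundedness to nonexistence}
Data satisfying \eqref{eq:rank-one} are dense and each $E_{K}$ is closed, so Baire's theorem can take the place of an infinite superposition. This is a well-known way to build counterexamples. We follow the scheme described by Ghisi and Gobbino \cite{GG}; see also Hani \cite{Hani} for an application to the growth of Sobolev norms.

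\subsection{Notation and conventions}\label{subsec:notation}
We write $\bfx=(x,y,z)$, and $(r,\theta,z)$ for cylindrical coordinates. The corresponding unit vectors are $e_{x},e_{y},e_{z},e_{r},e_{\theta}$, and superscripts denote components. A vector field is \emph{axisymmetric} if it commutes with the rotations about the $z$-axis. We denote by $\brk{\cdot,\cdot}$ the inner product of $L^{2}(\bbR^{3})$ and by $\bbP$ the Leray projection. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\nu$, $K$, the Sobolev exponents, and the number $\kappa$ and cutoff $\phi$ introduced below, but never on $n$.

\subsection*{Organization of the paper}
{\bf Section~\ref{sec:prelim}} contains two elementary lemmas on $K$-solutions. Theorems~\ref{thm:unbounded} and \ref{thm:generic} are proved in {\bf Sections~\ref{sec:unbounded}} and {\bf \ref{sec:nonexist}}, which completes the proof of Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:smooth} is in {\bf Appendix~\ref{sec:smooth}}.

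\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity of solutions}\label{subsec:reg}
Solutions are understood in the sense of distributions. In terms of the divergence-free field $\bfv=\bfu-\nb\times\bfB$, the equations read
\begin{align}
\rd_{t}\bfB&=\nb\times(\bfv\times\bfB)=\bfB\cdot\nb\bfv-\bfv\cdot\nb\bfB,\label{eq:B}\\
\rd_{t}\bfu&=\nu\Delta\bfu+\bbP\big((\nb\times\bfB)\times\bfB-\bfu\cdot\nb\bfu\big),\label{eq:u}
\end{align}
where \eqref{eq:u} is omitted for \eqref{eq:emhd}. No assumption on the pressure is needed for \eqref{eq:u}: after averaging against a test function of $t$, the field $\nb\bfp$ is curl-free and in $L^{2}$, so $\bbP$ annihilates it.

Let $(\bfu,\bfB)\in L^{\infty}_{t}(H^{s-1}\times H^{s})$ be a solution. Since $H^{s-2}$ is an algebra, the equations show that $(\bfu,\bfB)$ is Lipschitz in time with values in $L^{2}\times H^{1}$. Thus the initial value is well defined, and the $H^{s-1}\times H^{s}$ bound holds at every time. By interpolation, $(\bfu,\bfB)$ is H\"older continuous in time with values in $H^{\sigma-1}\times H^{\sigma}$ for $7/2<\sigma<s$. By Sobolev embedding, $\bfu$, $\nb\bfu$, $\bfB$, $\nb\bfB$ and $\nb^{2}\bfB$ are then bounded and H\"older continuous in $(t,\bfx)$. In particular, $\bfB$ is $C^{1}$ in $(t,\bfx)$ with bounded derivatives, and \eqref{eq:B} holds pointwise. For $K$-solutions, all these bounds depend only on $s$, $\nu$ and $K$.

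We shall also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\nrm{f}_{L^{\infty}}\lesssim\nrm{f}_{L^{2}}^{2/5}\nrm{\nb f}_{L^{\infty}}^{3/5},
\end{equation}
which holds because $|f|\ge\frac12|f(\bfx)|$ on the ball of radius $|f(\bfx)|/(2\nrm{\nb f}_{L^{\infty}})$ about any $\bfx\in\bbR^{3}$.

\begin{lemma}\label{lem:zero}
Consider a $K$-solution with $\bfB_{0}=\kappa ye_{x}+O(|\bfx|^{2})$ as $\bfx\to0$. Then, for $\rho:=t+|\bfx|\le1/K$,
\begin{equation*}
|\bfv-\kappa e_{z}|+|\nb(\bfB-\kappa ye_{x})|\lesssim\rho^{2/5},\qquad |\bfB-\kappa ye_{x}|\lesssim\rho^{7/5}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $f$ be $\bfv$ or $\nb\bfB$. Then $\nb f$ is bounded and $\nrm{f(t)-f(0)}_{L^{2}}\lesssim t$, so \eqref{eq:GN} gives $|f(t,\bfx)-f(0,0)|\lesssim t^{2/5}+|\bfx|$. Since $\bfv(0,0)=-\nb\times(\kappa ye_{x})=\kappa e_{z}$, the first bound follows. It implies that $\bfv\cdot\nb\bfB=\kappa\rd_{z}(\kappa ye_{x})+O(\rho^{2/5})=O(\rho^{2/5})$. As $\bfB=O(\rho)$, equation \eqref{eq:B} gives $\rd_{t}\bfB=O(\rho^{2/5})$. Hence $\bfB-\kappa ye_{x}$, which vanishes at $(0,0)$, has space-time gradient $O(\rho^{2/5})$. This proves the second bound.
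\end{proof}

\subsection{The difference of two solutions}
Given two $K$-solutions $(\bfu,\bfB)$ and $(\bfu',\bfB')$, put $u=\bfu'-\bfu$ and $b=\bfB'-\bfB$. Then
\begin{align}
\rd_{t}b&=\nb\times\big(\bfv\times b+(u-\nb\times b)\times\bfB'\big),\label{eq:b-diff}\\
\rd_{t}u&=\nu\Delta u+\bbP\big((\nb\times b)\times\bfB'+(\nb\times\bfB)\times b-\bfu'\cdot\nb u-u\cdot\nb\bfu\big),\label{eq:u-diff}
\end{align}
where again the second equation is omitted for \eqref{eq:emhd}.

\begin{lemma}\label{lem:L2}
For $0\le t\le1/K$, we have $\nrm{u(t)}_{L^{2}}+\nrm{b(t)}_{L^{2}}\lesssim\nrm{b(0)}_{L^{2}}$. Moreover, $E_{K}$ is closed in $H^{s}$.
\end{lemma}

\begin{proof}
Pair \eqref{eq:b-diff} with $b$ and \eqref{eq:u-diff} with $u$. As the curl is symmetric and $\bfv$, $\bfu'$ are divergence-free, we get for almost every $t$
\begin{align*}
\frac12\frac{\ud}{\ud t}\nrm{b}_{L^{2}}^{2}&=\brk{u\times\bfB',\nb\times b}+\brk{b\cdot\nb\bfv,b},\\
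\frac12\frac{\ud}{\ud t}\nrm{u}_{L^{2}}^{2}&=\brk{(\nb\times b)\times\bfB',u}+\brk{(\nb\times\bfB)\times b-u\cdot\nb\bfu,u}-\nu\nrm{\nb u}_{L^{2}}^{2}.
\end{align*}
(The second identity is trivially true for \eqref{eq:emhd}.) In the sum, the first terms on the right cancel, and the rest is at most $C(\nrm{u}_{L^{2}}^{2}+\nrm{b}_{L^{2}}^{2})$. Gr\"onwall's inequality gives the estimate.

If a sequence in $E_{K}$ converges in $H^{s}$, the corresponding $K$-solutions therefore converge in $C_{t}L^{2}$, and by interpolation in $C_{t}(H^{2}\times H^{3})$. The limit solves the equations, and it is a $K$-solution by weak lower semicontinuity of the norms.
\end{proof}

\section{Unboundedness of the solution map}\label{sec:unbounded}

We prove Theorem~\ref{thm:unbounded}. A trace-free linear map of rank one has the form $\bfx\mapsto\kappa(e'\cdot\bfx)e$, with $\kappa>0$ and $e,e'$ orthonormal. Both systems are invariant under translations and rotations, so we may assume that $\bfx_{0}=0$ and $\bfB_{0}=\kappa ye_{x}+O(|\bfx|^{2})$.

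\subsection{Choice of initial data}
For $n\in\bbN$, let
\begin{equation*}
L=n^{6},\qquad \lmb=n^{51},\qquad\text{so that}\quad L^{7/5}\lmb^{-2/5}=L^{-2}.
\end{equation*}
Fix $\phi\in C^{\infty}_{c}(\bbR^{3})$ with $\phi=xy$ on $[-2,2]^{3}$, and define
\begin{equation*}
\psi=n^{-3}\phi\Big(\frac{x}{n},\frac{y}{n},\frac{z}{L}\Big),\qquad
\tb_{0}=(0,\rd_{z}\psi,-\rd_{y}\psi),\qquad
b_{0}^{(n)}(\bfx)=\lmb^{\frac32-s}\,\tb_{0}(\lmb\bfx).
\end{equation*}
These vector fields are divergence-free, $b_{0}^{(n)}$ is supported in $\{|\bfx|\lesssim L/\lmb\}$, and
\begin{equation}\label{eq:data}
\tb_{0}^{x}\equiv0,\qquad \tb_{0}^{z}(x,0,z)=-n^{-5}x\quad\text{for }|x|\le1,\ |z|\le L.
\end{equation}
The $k$-th derivatives of $\tb_{0}$ are $O(n^{-4-k})$, and its support has volume $O(n^{8})$. Hence $\nrm{\tb_{0}}_{\dot H^{m}}\lesssim n^{-m}$ for integers $m\ge0$, and by interpolation for all $m\ge0$. It follows that
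\begin{equation}\label{eq:data-size}
\nrm{b_{0}^{(n)}}_{H^{m}}\lesssim\lmb^{-s}(\lmb/n)^{m}=n^{50m-51s},
\end{equation}
which proves (1).

\subsection{Rescaling}
Suppose that (2) fails, so that $\bfB_{0}+b_{0}^{(n)}\in E_{K}$ for some $K$ and infinitely many $n$. Since $E_{K}$ is closed, it also contains $\bfB_{0}$. Take such an $n$, large, and let $(\bfu,\bfB)$ and $(\bfu',\bfB')$ be $K$-solutions with data $\bfB_{0}$ and $\bfB_{0}+b_{0}^{(n)}$. By Lemma~\ref{lem:L2} and \eqref{eq:data-size}, their difference satisfies
\begin{equation}\label{eq:diff-bounds}
\nrm{u(t)}_{L^{2}}+\nrm{b(t)}_{L^{2}}\lesssim\lmb^{-s},\qquad \nrm{u(t)}_{\dot H^{s-1}}+\nrm{b(t)}_{\dot H^{s}}\lesssim1.
\end{equation}
For $0\le t\le\lmb/K$, define
\begin{equation*}
(\tb,\ \tu,\ \tv,\ \tB)(t,\bfx)=\big(\lmb^{s-\frac32}b,\ \lmb^{s-\frac52}u,\ \bfv,\ \lmb\bfB'\big)\Big(\frac{t}{\lmb},\frac{\bfx}{\lmb}\Big).
\end{equation*}
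Then $\tb(0)=\tb_{0}$. This scaling preserves \eqref{eq:b-diff}, which becomes, after expanding the curl,
\begin{equation}\label{eq:rescaled}
\rd_{t}\tb+\tv\cdot\nb\tb+(\tu-\nb\times\tb)\cdot\nb\tB=\tb\cdot\nb\tv+\tB\cdot\nb(\tu-\nb\times\tb).
\end{equation}
The bounds \eqref{eq:diff-bounds} turn into
\begin{equation*}
\lmb\nrm{\tu}_{L^{2}}+\nrm{\tb}_{L^{2}}\lesssim1,\qquad \nrm{\tu}_{\dot H^{s-1}}+\nrm{\tb}_{\dot H^{s}}\lesssim1.
\end{equation*}
As $s>7/2$, Sobolev embedding and then \eqref{eq:GN} give, uniformly for $0\le t\le\lmb/K$,
\begin{equation}\label{eq:C2}
\nrm{\tb}_{W^{2,\infty}}+\nrm{\nb\tu}_{L^{\infty}}\lesssim1,\qquad \nrm{\tu}_{L^{\infty}}\lesssim\lmb^{-2/5}.
\end{equation}

\subsection{Restriction to the plane}
We evaluate \eqref{eq:rescaled} on the set
\begin{equation*}
Q=\{(t,x,y,z):\ 0\le t\le L/\kappa,\ \ 0\le x\le1,\ \ y=0,\ \ -L\le z\le0\}.
\end{equation*}
In the original variables, $Q$ lies in $\{t+|\bfx|\lesssim L/\lmb\}$, so for large $n$ it is within the range of Lemma~\ref{lem:zero}. Note also that $\tB=\lmb\bfB(\cdot/\lmb)+\lmb^{5/2-s}\tb$, and that the last term is $O(\lmb^{-1})$ in $W^{1,\infty}$ by \eqref{eq:C2}. Thus, on $Q$,
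\begin{equation*}
|\tv-\kappa e_{z}|+|\nb(\tB-\kappa ye_{x})|\lesssim(L/\lmb)^{2/5},\qquad
|\tB|\lesssim\lmb(L/\lmb)^{7/5},\qquad
|\nb\tv|\lesssim\lmb^{-1},\qquad |\tu|\lesssim\lmb^{-2/5}.
\end{equation*}
Each right-hand side is at most $L^{7/5}\lmb^{-2/5}=L^{-2}$. In view of \eqref{eq:C2}, equation \eqref{eq:rescaled} reduces to
\begin{equation*}
\rd_{t}\tb+\kappa\rd_{z}\tb-\kappa(\nb\times\tb)^{y}e_{x}=O(L^{-2})\quad\text{on }Q.
\end{equation*}
Since $(\nb\times\tb)^{y}=\rd_{z}\tb^{x}-\rd_{x}\tb^{z}$, the $z$- and $x$-components are
\begin{equation}\label{eq:plane}
\rd_{t}\tb^{z}+\kappa\rd_{z}\tb^{z}=O(L^{-2}),\qquad \rd_{t}\tb^{x}+\kappa\rd_{x}\tb^{z}=O(L^{-2})\quad\text{on }Q.
\end{equation}

\subsection{Growth}
Let $0\le t\le L/\kappa$ and $0\le x\le1$. The segment from $(0,x,0,-\kappa t)$ to $(t,x,0,0)$ lies in $Q$. Integrating the first equation in \eqref{eq:plane} along it and using \eqref{eq:data}, we find
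\begin{equation*}
\tb^{z}(t,x,0,0)=-n^{-5}x+O(L^{-1}).
\end{equation*}
Now integrate the second equation in \eqref{eq:plane} over $0\le t\le L/\kappa$ and $0\le x\le1$, at $y=z=0$:
\begin{align*}
\int_{0}^{1}\tb^{x}(L/\kappa,x,0,0)\,\ud x
&=-\kappa\int_{0}^{L/\kappa}\big(\tb^{z}(t,1,0,0)-\tb^{z}(t,0,0,0)\big)\,\ud t+O(L^{-1})\\
&=n^{-5}L+O(1)=n+O(1).
\end{align*}
The left-hand side is $O(1)$ by \eqref{eq:C2}. This is a contradiction for large $n$, and (2) is proved. \hfill\qedsymbol

\section{Nonexistence}\label{sec:nonexist}

We prove Theorem~\ref{thm:generic}, and with it Theorem~\ref{thm:main}. By Lemma~\ref{lem:L2}, each $E_{K}\cap X_{U}$ is closed in the Banach space $X_{U}$. By Baire's theorem, it suffices to show that no nonempty open set $\mathcal{O}\subset X_{U}$ is contained in $E_{K}$.

Choose a field $\bfB_{*}\in\mathcal{O}\cap C^{\infty}_{c}(U)$ and a point $\bfx_{0}=(x_{0},y_{0},z_{0})\in U$ outside its support. Let $\chi\in C^{\infty}_{c}(U)$ equal $1$ near $\bfx_{0}$. For small $\kappa>0$, the field
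\begin{equation*}
\bfB_{0}=\bfB_{*}+\kappa\,\nb\times\Big(\frac12(y-y_{0})^{2}\chi\,e_{z}\Big)
\end{equation*}
belongs to $\mathcal{O}$. Near $\bfx_{0}$ it equals $\kappa(y-y_{0})e_{x}$, so it satisfies \eqref{eq:rank-one}. By Theorem~\ref{thm:unbounded}, for large $n$ the field $\bfB_{0}+b_{0}^{(n)}$ lies in $C^{\infty}_{c}(U)$ and in $\mathcal{O}$, but not in $E_{K}$. \hfill\qedsymbol

\appendix
\section{Smooth data for (E-MHD)}\label{sec:smooth}

Here we prove Theorem~\ref{thm:smooth}. For \eqref{eq:emhd}, the normal derivative of $\bfB$ on a plane of zeros satisfies an exact closed system, which is elliptic for our data. We can then imitate Hadamard's reflection argument for the Cauchy problem for Laplace's equation \cite{Had}; see \cite{Met} for related nonlinear results. We use the following case of the classical analyticity theorem for elliptic systems \cite[Sections 6.7--6.8]{Mor}.
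\begin{quote}\itshape
Let $W$ be a $C^{1,\alpha}$ solution, for some $\alpha>0$, of a real system $\rd_{t}W+A(r,W)\rd_{r}W=G(r,W)$ in an open subset of $\bbR^{2}$. If $A$ and $G$ are real analytic, and $A(r,W(t,r))$ has no real eigenvalue at any point, then $W$ is real analytic.
\end{quote}

Suppose that a solution $\bfB$ exists. After shortening the time interval it is a $K$-solution for some $K$. Such solutions are unique by Lemma~\ref{lem:L2}, so $\bfB$ is axisymmetric.

\subsection{The plane of zeros does not move}
Let $\Phi_{t}$ be the flow of $\bfv=-\nb\times\bfB$, which is $C^{1}$ by Section~\ref{subsec:reg}. Along each trajectory, \eqref{eq:B} is a linear homogeneous ODE for $\bfB$. Hence $\bfB(t)$ vanishes on $\Phi_{t}(\{z=0\})$. For small $t$, the matrix $\nb\Phi_{t}$ is uniformly close to the identity, so this surface is the graph $z=h(t,x,y)$ of a $C^{1}$ function. Moreover, $\rd_{t}h=\bfv\cdot N$, where $N=(-\rd_{x}h,-\rd_{y}h,1)$. On the surface the tangential derivatives of $\bfB$ vanish, so that $\nb\times\bfB=|N|^{-2}N\times(N\cdot\nb\bfB)$ is orthogonal to $N$. Therefore $h\equiv0$.

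\subsection{The equation for the normal derivative}
Let $F=\rd_{z}\bfB|_{z=0}$. On $\{z=0\}$ we have $F^{z}=\nb\cdot\bfB=0$ and $\bfv=-e_{z}\times F$; in particular $\bfv^{z}=0$ there. Divide the time-integrated form of \eqref{eq:B} by $z$ and let $z\to0$. This gives
\begin{equation*}
\rd_{t}F=F\cdot\nb\bfv-\bfv\cdot\nb F-(\rd_{z}\bfv^{z})F,\qquad -\rd_{z}\bfv^{z}=\rd_{x}\bfv^{x}+\rd_{y}\bfv^{y},
\end{equation*}
which is a closed system on the plane. Write $F=q(t,r)e_{r}+p(t,r)e_{\theta}$, so that $\bfv=pe_{r}-qe_{\theta}$. With primes denoting $\rd_{r}$, we have $-\rd_{z}\bfv^{z}=p'+p/r$ and
\begin{equation*}
F\cdot\nb\bfv=\Big(qp'+\frac{pq}{r}\Big)e_{r}+\Big(\frac{p^{2}}{r}-qq'\Big)e_{\theta},\qquad
\bfv\cdot\nb F=\Big(pq'+\frac{pq}{r}\Big)e_{r}+\Big(pp'-\frac{q^{2}}{r}\Big)e_{\theta}.
\end{equation*}
Hence, for $r>0$ and small $t\ge0$,
\begin{equation}\label{eq:elliptic}
\rd_{t}\begin{pmatrix}p\\ q\end{pmatrix}+\begin{pmatrix}0&q\\ -2q&p\end{pmatrix}\rd_{r}\begin{pmatrix}p\\ q\end{pmatrix}
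=\frac1r\begin{pmatrix}2p^{2}+q^{2}\\ pq\end{pmatrix},\qquad (p,q)|_{t=0}=(0,g).
\end{equation}
By Section~\ref{subsec:reg} and \eqref{eq:elliptic}, the pair $(p,q)$ is locally $C^{1,\alpha}$ up to $t=0$ for some $\alpha>0$.

\subsection{Reflection}
Extend $p$ as an odd and $q$ as an even function of $t$. Since $p$, $\rd_{r}p$ and $\rd_{t}q$ vanish at $t=0$, the extension is locally $C^{1,\alpha}$, and it still solves \eqref{eq:elliptic}. The matrix in \eqref{eq:elliptic} has no real eigenvalue when $p^{2}<8q^{2}$, which holds near every point $(0,r)$ with $g(r)\ne0$. Thus $g=q(0,\cdot)$ is real analytic on $\{g\ne0\}$. By hypothesis, $g$ must then be a nonzero constant on a whole component of this bounded open set. This is impossible, because $g$ is continuous and vanishes at the endpoints of the component. \hfill\qedsymbol

\end{document}
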